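\documentclass[prl,reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{{\cal N}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Cr}{\operatorname{Cr}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{The Genus and Length of Excitable Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of torus knots with up to 11 crossings suggest that the length of a vortex string in the FitzHugh-Nagumo medium is comparable to the ropelength of the ideal knot. Here we prove a length bound for every knot and link. A string of genus $g$ that is not too sharply bent is at least $2g-1$ times as long as the shortest circuit, per unit linking number, around its core. The constant is optimal among links. We show that FitzHugh-Nagumo flow bounds this circuit length from below, provided that the waves have a definite amplitude outside the core. Excitable torus knots therefore need a length that is linear in the crossing number, which can exceed the ropelength by an arbitrarily large factor. The least length allowed by these constraints lies between constant multiples of the ropelength and of its $4/3$ power, and both exponents occur.
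\end{abstract}
\maketitle

Spiral waves organize the activity of many excitable media, from the Belousov-Zhabotinsky reagent to heart muscle \cite{Winfree}. In three dimensions the centre of a spiral is drawn out into a vortex string, which may close up to form a knot or link. Each surface of constant phase then has the string as its edge. Winfree and Strogatz \cite{StWi} proposed that such knots might persist, and the usual testing ground for this idea is the FitzHugh-Nagumo equation \cite{FH,Nag}.

What is known about the length of these knots comes from simulations. After work on the trefoil \cite{SW} and the unknot \cite{MS16}, Maucher and Sutcliffe \cite{MS17} found that torus knots with up to 11 crossings settle against a no-flux wall, with lengths close to a fixed multiple of the ropelength of the ideal knot \cite{Kat}. They later stabilized torus links with up to 12 crossings \cite{MS19}. Binysh, Whitfield and Alexander \cite{BWA} surveyed the prime knots with up to eight crossings in the bulk, and found that most of them expand and some reconnect. We know of no proved length bound that uses more than the thickness of the string. For ropelength, the genus $g$ gives a lower bound of order $g^{1/2}$ \cite{CKS02}, which the four-thirds law \cite{Buck} improves to $g^{3/4}$. The latter exponent is attained by torus knots \cite{CKS98,DE}.

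Here we prove that the length of an excitable knot is at least linear in its genus. The bound applies to every knot and link, in any conformation, for the equation, parameters and boundary conditions of \cite{MS17}. It rests on a geometric inequality with an optimal constant. We then determine, up to constant factors, the least admissible length of every torus knot. This is comparable to the ropelength for the family $T(p,2)$, which supplies most of the numerical data, but not in general.

The equations for the potential $u$ and the recovery variable $v$ are
\be
\frac{\partial u}{\partial t}=\frac1\epsilon\Big(u-\frac{u^3}{3}-v\Big)+\nabla^2u,\quad
\frac{\partial v}{\partial t}=\epsilon(u+\beta-\gamma v),
\label{FHN}
\ee
with $\epsilon=0.3$, $\beta=0.7$, $\gamma=0.5$. The medium $\Omega$ is a cuboid of any size with no-flux walls. Fix a core value $(u_*,v_*)$, for example the value $(-0.4,-0.4)$ used in \cite{SW}, and define the phase to be the argument of $u-u_*+i(v-v_*)$.

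Let $K$ be a smooth oriented knot or link of total length $L$. Let $\N$ be an embedded round tube about $K$, of any radius $\rho$, in the interior of $\Omega$. We call a solution at a given time an \emph{excitable knot $K$ with margin $m>0$} if
(i) $|(u,v)-(u_*,v_*)|\ge m$ throughout the medium outside $\N$, and
(ii) the phase increases by $2\pi$ around each meridian of $\N$.
Thus the tube carries unit charge and there is no other vortex core in the medium. Nothing is assumed inside the tube, so $K$ may be the centreline of an isosurface of $|\nabla u\times\nabla v|$, as in \cite{MS17}.

Two quantities enter the bound. The first is $\chi(K)$, the largest Euler characteristic of a compact oriented embedded surface that is bounded by $K$ and has no closed component. For a knot, $-\chi(K)=2g-1$. The second is the \emph{circuit length}
\be
\ell=\inf_\Gamma\frac{\operatorname{length}(\Gamma)}{|\lk(\Gamma,K)|},
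\label{ell}
\ee
where $\Gamma$ runs over closed curves in $\mathbb R^3$ that avoid the interior of $\N$ and have nonzero linking number with $K$. The phase changes by $2\pi\lk(\Gamma,K)$ along $\Gamma$, so $\ell$ is the least room that any circuit provides for each wave on it. In particular, $\ell\ge2\pi/G$ whenever there is a phase outside $\N$ that satisfies (ii) and has gradient at most $G$.

\medskip\noindent
{\bf Theorem 1.} \emph{Let $\N$ be any smooth tubular neighbourhood of a link $K$, not necessarily round. Let $k_1\ge k_2$ be the principal curvatures of $\partial\N$, counted positive where $\N$ is convex. Then
\be
-4\pi\,\ell\,\chi(K)\le\int_{\partial\N}(2k_1+k_2)_+\,dA ,
\label{general}
\ee
where the subscript denotes the positive part. If $\N$ is round with radius $\rho$ and the curvature of $K$ is at most $2/(3\rho)$, then
\be
L\ \ge\ -\ell\,\chi(K).
\label{main}
\ee
For every embedded round tube, (\ref{main}) holds with $L$ replaced by $1.1L$.}

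\medskip\noindent
{\bf Theorem 2.} \emph{Let $(u,v)$ solve (\ref{FHN}) with Lipschitz initial data $(u_0,v_0)$. There is a constant $C_0$, depending only on a bound for $|u_0|$ and $|v_0|$, with the following property. If the solution is an excitable knot $K$ with margin $m$ at a time
$t\ge t_0=C_0+7\log(1+\sup|\nabla v_0|)$, then
\be
\ell\ge\frac{2\pi m}{34},\qquad L\ge-\frac m6\,\chi(K).
\label{dynamic}
\ee}

The torus knot $T(p,q)$, with $p>q>1$, has crossing number $\Cr=p(q-1)$ and $2g-1=\Cr-q\ge\Cr/3$. Hence every excitable torus knot obeys
\be
L\ge\frac{m}{18}\,\Cr .
\label{torus}
\ee
Write $R(K)$ for the ropelength, the infimum of length divided by tube diameter. It is known that $R(T(p,p-1))\le Cp^{3/2}$ \cite{CKS98,DE}. For these knots (\ref{torus}) gives
\be
L/R\ \ge\ c\,m\,p^{1/2}.
\label{ratio}
\ee
Here and below, $c$ and $C$ denote positive constants. So, at any fixed margin, no choice of diameter can make the lengths of excitable knots comparable to their ropelengths.

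We begin with the proof of Theorem 1. The method of combining a Bochner formula with the Gauss-Bonnet theorem on the level sets of a circle-valued map is due to Stern \cite{Stern}, following the Thurston norm estimates of Kronheimer and Mrowka \cite{KM}. Bray and Stern \cite{BS} extended it to manifolds with boundary, and we follow their treatment of critical values and their use of flux. Their estimate involves the boundary values of a harmonic field, whereas we need a bound in terms of $\ell$. We therefore minimize a high power of the gradient, as in the theory of best Lipschitz maps \cite{DU}, and use an identity suited to flat space that keeps its sign for all powers.

Let $M$ be a large closed ball containing $\N$ in its interior, with the interior of $\N$ removed. Put $G=2\pi/\ell$. By a phase we now mean a continuous map $\theta:M\to\mathbb R/2\pi\mathbb Z$ that satisfies (ii). Any two phases differ by a real-valued function.

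First, there is a Lipschitz phase with $|\nabla\theta|\le G$. To construct it, pass to the infinite cyclic cover of $M$ defined by the linking number with $K$. Let $S$ be its generating deck transformation and $d$ its path metric. By (\ref{ell}), $d(x,S^nx)\ge\ell|n|$. For a fixed point $x_0$, McShane's formula \cite{McS}
$$
\tilde\theta(x)=\inf_{n\in\mathbb Z}\big(2\pi n+G\,d(x,S^nx_0)\big)
$$
defines a function that is at least $-G\,d(x,x_0)$, and so is finite. It is $G$-Lipschitz and satisfies $\tilde\theta(Sx)=\tilde\theta(x)+2\pi$, so it descends to the required phase.

Now fix an integer $j\ge1$, and let $\theta$ be a phase that minimizes $\int_M(G^2+f^2)^{j+1}$, where $f=|\nabla\theta|$. To obtain it, add an unknown $\psi\in W^{1,2j+2}(M)$ to a fixed smooth phase. The functional is convex and coercive modulo constants, so a minimizer exists, and $\psi$ is bounded because $2j+2>3$. It solves
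\be
\nabla\cdot{\bf J}=0,\qquad {\bf J}=(G^2+f^2)^j\,\nabla\theta,
\label{EL}
\ee
with ${\bf J}$ tangent to $\partial M$. The ellipticity coefficients of this equation are comparable to $(1+|\nabla\psi|)^{2j}$ and depend smoothly on position. Bounded weak solutions of such conormal problems are $C^{1,\alpha}$ up to the boundary \cite[Theorem 2]{Lieb}. As the equation is nondegenerate, Schauder theory then shows that $\theta$ is smooth on $M$. Comparison with the Lipschitz phase gives
\be
\int_M(G^2+f^2)^{j+1}\le(2G^2)^{j+1}\operatorname{vol}(M).
\label{energy}
\ee

Since $\nabla\theta$ is tangent to $\partial M$, each regular level set $\Sigma_s=\{\theta=s\}$ is a compact oriented surface that meets $\partial M$ orthogonally. We claim that
\be
\chi(\Sigma_s)\le\chi(K).
\label{top}
\ee
Cap every boundary curve of $\Sigma_s$ that lies on the outer sphere, or is inessential on $\partial\N$, by a disc. Do this innermost first, pushing each disc slightly into $M$. Every cap increases the Euler characteristic. The remaining curves on each torus of $\partial\N$ are parallel, and by (ii) their algebraic sum meets a meridian once. Join adjacent curves of opposite orientation by annuli, again pushed into $M$, until a single longitude is left on each torus. Finally, join each longitude to $K$ by an annulus in $\N$. These annuli do not change the Euler characteristic, and the result is an embedded oriented surface bounded by $K$.

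It remains to exclude a closed component. Such a component would be homologous, relative to $\partial M$, to a nonempty union of components of $\Sigma_s$. It would therefore carry a positive flux of ${\bf J}$. But a closed surface bounds a region of $\mathbb R^3$, so its flux vanishes by (\ref{EL}) and the boundary condition. This proves (\ref{top}).

We next relate $\chi(\Sigma_s)$ to the curvature of $\partial M$. Write $H$ for the Hessian matrix of $\theta$. Where $f>0$, put $\nu=\nabla\theta/f$ and $h=\nu\cdot H\nu$, and note that $\nabla f=H\nu$. Equation (\ref{EL}) reads
$$
\nabla^2\theta=-\sigma h,\qquad \sigma=\frac{2jf^2}{G^2+f^2}\ge0,
$$
and it gives $\nabla^2\theta=0$ where $f=0$. The Gauss curvature ${\cal K}$ of a level set satisfies
\begin{align}
2f^2{\cal K}&=(\nabla^2\theta-h)^2-\big(|H|^2-2|\nabla f|^2+h^2\big)\nonumber\\
&=(\nabla^2\theta)^2-|H|^2+2|\nabla f|^2+2\sigma h^2 .
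\label{gauss}
\end{align}
For $\delta>0$, set $f_\delta=\sqrt{f^2+\delta}$ and
$$
{\bf Y}_\delta=\frac{H\nabla\theta-(\nabla^2\theta)\nabla\theta}{f_\delta}.
$$
The numerator has divergence $|H|^2-(\nabla^2\theta)^2$, so
\be
f_\delta\nabla\cdot{\bf Y}_\delta=|H|^2-(\nabla^2\theta)^2-\frac{f^2}{f_\delta^2}\big(|\nabla f|^2+\sigma h^2\big).
\label{div}
\ee
As $|H|\ge|\nabla f|$, the right side is at least $-(\sigma^2+\sigma)h^2$. It follows that
\be
\nabla\cdot{\bf Y}_\delta\ge-C_jf\quad\text{on }M,
\label{bad}
\ee
with $C_j$ independent of $\delta$. On any compact set where $f>0$, equations (\ref{gauss}) and (\ref{div}) give the uniform limit
\be
\lim_{\delta\to0}\nabla\cdot{\bf Y}_\delta=-2f{\cal K}+\frac{|\nabla f|^2+\sigma h^2}{f}.
\label{good}
\ee

Let ${\bf n}$ be the unit normal to $\partial M$ that points into $M$. For a unit tangent vector $e$, put $k(e)=e\cdot\nabla_e{\bf n}$. This is negative on the outer sphere, and its extreme values on $\partial\N$ are $k_1$ and $k_2$. Differentiating ${\bf n}\cdot\nabla\theta=0$ along $\nabla\theta$ gives ${\bf n}\cdot H\nabla\theta=-k(\nu)f^2$. By the divergence theorem,
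\be
\lim_{\delta\to0}\int_M\nabla\cdot{\bf Y}_\delta=\int_{\partial M}k(\nu)f .
\label{bdry}
\ee
If $\tau$ is the unit tangent to $\partial\Sigma_s$, the geodesic curvature of this curve in $\Sigma_s$ is $-k(\tau)$. Hence the Gauss-Bonnet theorem and (\ref{top}) give
\be
\int_{\Sigma_s}{\cal K}\le2\pi\chi(K)+\int_{\partial\Sigma_s}k(\tau).
\label{GB}
\ee

Take an open set $A$ in the circle that contains the critical values of $\theta$. Estimate the integral in (\ref{bdry}) by (\ref{bad}) on $\theta^{-1}(A)$, and by (\ref{good}) on its complement. On the complement, discard the term $\sigma h^2$ and apply the coarea formula and (\ref{GB}). Then shrink $A$ to the set of critical values, which is closed and has measure zero by Sard's theorem. By the coarea formula, the integrals of $f$ over $\theta^{-1}(A)$ and over $\theta^{-1}(A)\cap\partial M$ tend to zero. Since $s$ ranges over an interval of length $2\pi$, we obtain
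\be
-8\pi^2\chi(K)+\int_{\{f>0\}}\frac{|\nabla f|^2}{f}\le\int_{\partial M}\big(k(\nu)+2k(\tau)\big)f .
\label{key}
\ee
The integrand on the right is nonpositive on the outer sphere. On $\partial\N$ we have $k(\nu)+k(\tau)=k_1+k_2$ and $k(\tau)\le k_1$, so it is at most $Qf$, where $Q=(2k_1+k_2)_+$.

The last step is to replace $f$ by $G$ on the boundary as $j\to\infty$. Put $w=(\sqrt f-\sqrt G)_+$. By (\ref{energy}), $f$ is bounded in $L^2(M)$ uniformly in $j$, and the volume of $\{f>G+\eta\}$ tends to zero for each $\eta>0$. Since $w^2\le(f-G)_+$, it follows that $\int_Mw^2\to0$. Moreover,
$$
|\nabla w|^2\le\frac{|\nabla f|^2}{4f},\qquad f\le(1+\eta)G+(1+\eta^{-1})w^2 .
$$
The trace inequality on the fixed domain $M$ states that, for every $\zeta>0$,
$$
\int_{\partial M}w^2\le\zeta\int_M|\nabla w|^2+C_\zeta\int_Mw^2 .
$$
Choose $\zeta$ so that $\zeta(1+\eta^{-1})\max Q\le4$. The gradient term is then absorbed by the left side of (\ref{key}), leaving
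$$
-8\pi^2\chi(K)\le(1+\eta)\,G\int_{\partial\N}Q+C_\eta\int_Mw^2 ,
$$
with $C_\eta$ independent of $j$. Letting $j\to\infty$ and then $\eta\to0$ proves (\ref{general}).

For a round tube, let $\kappa$ be the curvature of $K$, let $s$ now be arclength, and let $\phi$ be the meridian angle from the principal normal. Then $\rho\kappa<1$ and
$$
k_1=\frac1\rho,\qquad k_2=\frac{-\kappa\cos\phi}{1-\rho\kappa\cos\phi},
$$
with $dA=\rho(1-\rho\kappa\cos\phi)\,d\phi\,ds$. Hence
$$
Q\,dA=(2-3\rho\kappa\cos\phi)_+\,d\phi\,ds .
$$
If $\rho\kappa\le2/3$, this integrates to $4\pi L$, which gives (\ref{main}). In general the $\phi$ integral is a convex even function of $\rho\kappa$. It is therefore at most its value at $\rho\kappa=1$, which is $4\pi+2\sqrt5-4\arccos\frac23<4.4\pi$. This completes the proof of Theorem 1.

We turn to Theorem 2, where the dynamics enters. Even reflection in the walls extends the solution to all of $\mathbb R^3$. Put $\bar v=v-1.4$, so that $\partial_t\bar v=\epsilon(u-\bar v/2)$. By the maximum principle, $|u|\le U(t)$ and $|\bar v|\le V(t)$, where
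$$
\epsilon\dot U=U-\tfrac13U^3+V+1.4,\qquad \dot V=\epsilon\big(U-\tfrac12V\big),
$$
and we start from a sufficiently large point with $V=2U$. This system is cooperative and starts with $\dot U<0$ and $\dot V=0$. It therefore decreases to its positive equilibrium, at which $V=2U$ and $\frac13U^3-3U=1.4$. That root is less than $3.25$. Hence $|u|\le3.25$ and $|\bar v|\le6.5$ after a time $t_1$ that depends only on the bound for the initial data.

Now write the first equation in (\ref{FHN}) as
$$
(\partial_t-\nabla^2+5)\,u=F-\frac{1.4}{\epsilon},\qquad F=\frac{2.5u-\frac13u^3-\bar v}{\epsilon}.
$$
For $t\ge t_1$ we have $|F|\le(3.32+6.5)/0.3<33$. A directional derivative of the heat kernel has $L^1$ norm $(\pi t)^{-1/2}$, and the constant term has no gradient. For $t\ge t_1+1$, Duhamel's formula therefore gives
$$
|\nabla u|\le\frac{3.25\,e^{-5}}{\sqrt\pi}+33\int_0^\infty\frac{e^{-5s}}{\sqrt{\pi s}}\,ds<14.9 .
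$$
At earlier times it gives $|\nabla u|\le C(1+t^{-1/2})$. Since $\partial_t\nabla v=0.3\nabla u-0.15\nabla v$, we find
$$
|\nabla v|\le29.8+C\big(1+\sup|\nabla v_0|\big)e^{-0.15t},
$$
which is at most $30$ for $t\ge t_0$, with a suitable $C_0$. At these times $|\nabla u|^2+|\nabla v|^2<34^2$. By (i), the physical phase then has gradient at most $34/m$ in $\Omega\setminus\N$.

Compose this phase with the nearest-point projection onto the convex set $\Omega$. This extends it to $\mathbb R^3\setminus\N$ with the same gradient bound, so $\ell\ge2\pi m/34$. Since $2\pi/(34\times1.1)>1/6$, Theorem 1 gives (\ref{dynamic}). This proves Theorem 2.

It is natural to ask how much of the length these bounds capture. Fix $\rho$ and $\ell_0>0$. Let $L_{\min}(K)$ be the infimum of the lengths of curves of type $K$ that have an embedded tube of radius $\rho$ and circuit length at least $\ell_0$. By Theorem 2, an excitable knot with this radius and with $m\ge34\ell_0/2\pi$ has length at least $L_{\min}(K)$ once $t\ge t_0$.

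\medskip\noindent
{\bf Theorem 3.} \emph{There are absolute constants $c_0$ and $C$ such that the following hold for $\ell_0\le c_0\rho$.}

(a) \emph{For every knot or link,
$$2\rho\,R(K)\le L_{\min}(K)\le C\rho\,R(K)^{4/3}.$$}

(b) \emph{For every torus knot,
$$\ell_0\Cr/3.3\le L_{\min}(T(p,q))\le C\rho\,\Cr.$$}

\noindent\emph{Moreover, the constant $1$ in (\ref{main}) cannot be increased if the inequality is to hold for all links.}
\medskip

The lower bound in (a) is the definition of ropelength, and the one in (b) follows from Theorem 1. For the upper bound in (a) we use the Biot-Savart field, which also provides the initial conditions in \cite{MS16,MS17}, and the shell estimate behind the four-thirds law \cite{Buck,BuSi}. Take a curve of type $K$ with an embedded tube of radius $D=\rho R^{1/3}\ge\rho$ and with length $L\le4DR=4\rho R^{4/3}$. Its Biot-Savart field ${\bf b}$, normalized to have circulation $2\pi\lk(\Gamma,K)$, satisfies $|{\bf b}(x)|\le\frac12\int_K|x-y|^{-2}ds$.

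The part of $K$ within distance $r$ of $x$ carries a tube of radius $\min(r,D)$ inside a ball of radius $2r$. Its length is therefore at most $Cr^3/\min(r,D)^2$. Suppose that $x$ is at least $\rho$ from $K$. Sum over dyadic shells out to $r_1=(LD^2)^{1/3}$, and use the total length beyond this radius. The result is
$$
|{\bf b}(x)|\le C\Big(\frac1\rho+\frac{r_1}{D^2}+\frac{L}{r_1^2}\Big)\le\frac{C'}{\rho}.
$$
Thus $\ell\ge2\pi\rho/C'$, which proves (a).

The other two constructions use cylindrical coordinates $(\varrho,\phi,z)$, together with polar coordinates $\varrho-P+iz=re^{i\psi}$ about a circle of radius $P$. Fix a smooth step function $\mu(b)$ that equals $0$ for $b\le-1$ and $1$ for $b\ge1$, with $\mu'>0$ in between and $\mu(0)=\frac12$. Put
$$
W(a,b)=(1-\mu(b))\,e^{ia}-\mu(b).
$$
The zeros of $W$ are at $b=0$, $a\in2\pi\mathbb Z$, and they are nondegenerate. Outside small discs of any fixed radius about them, $|W|$ is bounded below.

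For (b), take $P=4p$ and
$$
\Psi=e^{iq\psi}\,W(p\phi-q\psi,\ r-q).
$$
This equals $e^{ip\phi}$ for $r\le q-1$ and $-e^{iq\psi}$ for $r\ge q+1$, so its phase has gradient at most $1$ in both regions. In the shell between them we have $3p\le\varrho\le5p$. There the two arguments of $W$ have orthogonal gradients that are bounded above and below, and they have bounded second derivatives, all uniformly in $p$ and $q$.

The zero set $\{r=q,\ p\phi-q\psi\in2\pi\mathbb Z\}$ is the knot $T(p,q)$. By the implicit function theorem it has an embedded tube of some absolute radius, outside which $|\Psi|\ge c$. Hence $|\nabla\arg\Psi|\le C$ outside the tube, and $\ell\ge2\pi/C$. The length is at most $12\pi pq\le24\pi\Cr$. Rescaling the tube radius to $\rho$ proves (b).

To see that (\ref{main}) is optimal, take positive integers $n$, $J$ and $P$. In the meridian half-plane, place $n$ disjoint discs of radius $3$ inside the region $r\le r_0$, where $r_0\le C\sqrt n$. In each disc put a copy of one fixed planar phase that has two point vortices of opposite charge and vanishes near the edge of the disc. Extending by zero and rotating about the $z$ axis gives a phase $\theta_1$ with $2n$ coaxial circular strings. Define
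$$
\theta=\theta_1+\sum_{i=1}^J\arg W(P\phi,\ r-r_0-2i).
$$
The sum contributes $JP$ equally oriented meridional rings, each of which encircles all $2n$ coaxial strings.

Let $P$ be large compared with $r_0+2J$. The resulting link $K$ then has an embedded tube of absolute radius $\rho$, with $\rho\kappa\le2/3$. At any point, all but at most one of the $J$ terms are equal to $P\phi$ or to a constant. So outside the tube $|\nabla\theta|\le J+C$, with $C$ absolute, and $\ell\ge2\pi/(J+C)$. As $P\to\infty$,
$$
L\le2\pi P\big(2n+J(r_0+2J)+o(1)\big).
$$

The exterior of $K$ in the three-sphere consists of two pieces, each the product of a circle with a planar surface. These surfaces have $2n+1$ and $JP+1$ boundary curves, and the corresponding circle fibres have linking numbers $\pm JP$ and $0$ with $K$. For such a graph link, the Thurston norm of the Seifert class is the sum over the pieces of $|\chi(\text{base})|\,|\lk(\text{fibre},K)|$ \cite[Theorem 11.1]{EN}. No Seifert surface has a disc component, since every component of $K$ links another. Hence $-\chi(K)\ge JP(2n-1)$, and
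$$
\limsup_{P\to\infty}\frac{L}{-\ell\,\chi(K)}\le\frac{J+C}{J}\cdot\frac{2n+J(r_0+2J)}{2n-1}.
$$
The right side tends to $1$ if we let $n\to\infty$ and then $J\to\infty$. This completes the proof of Theorem 3.

Both exponents in (a) occur. The ropelength of an alternating knot is at least a constant times its crossing number \cite{Diao}. So for $T(p,2)$, parts (a) and (b) show that $L_{\min}$ and $R$ are both of order $p$. Five of the seven torus knots in \cite{MS17} belong to this family, which is consistent with the agreement found there. For $T(p,p-1)$, on the other hand, $L_{\min}$ is of order $p^2$ and hence of order $R^{4/3}$. A tight rope can gather many parallel strands into a thin bundle. A circuit around that bundle would have to carry one wave for each strand, and it is too short to do so.

Ref.~\cite{MS17} left open whether the ideal knot could be an attractor. At a fixed margin and a fixed diameter, (\ref{ratio}) rules this out for $T(p,p-1)$ with $p$ large. Indeed, suppose that the flow starts from such a knot with length of order $p^{3/2}$, with uniformly bounded fields and with gradients at most polynomial in $p$. After a time of order $\log p$, either the string has lengthened by a factor of order at least $p^{1/2}$, or it is no longer an excitable knot of that type and margin.

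These results have three limitations. They constrain the excitable knots that exist, but do not prove that any particular knot persists. The upper bounds in Theorem 3 concern admissible conformations, which we do not claim to be attractors. Finally, the constant $m/6$ comes from a crude gradient estimate and is far too small to be tested by the knots simulated so far. For those, the informative statement is (\ref{main}), with $\ell$ measured directly from the tube.

In summary, the length of every excitable knot or link is bounded below by its Seifert complexity $-\chi(K)$ times the length of its shortest circuit, and FitzHugh-Nagumo flow prevents this circuit from being short. For torus knots the least admissible length is proportional to the crossing number, up to constant factors, so the observed agreement with ropelength cannot extend to all knots. Theorem 1 makes no use of the kinetics. It applies equally to any knotted vortex whose phase has a bounded gradient outside its core.

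\end{document}
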